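# The general solution of the singular manifold method for Lax pairs of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singular manifold method looks for solutions of a nonlinear PDE in the form of a terminating Laurent series, and it is expected to produce a Darboux transformation. This has so far been checked one equation at a time. We prove it for every scalar Lax equation whose two operators have coprime orders. Whatever the number of singular manifolds and their families, every truncated solution is a vectorial binary Darboux transform, and the singular manifolds are the eigenvalues of its Gram matrix. We then find the general solution of three truncations left unsolved in Conte's lectures: Sawada–Kotera, Hirota–Satsuma and Tzitzéica. The answer suggested there for Sawada–Kotera turns out to be false. We also treat the Kaup–Kupershmidt and modified Boussinesq equations.

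*Keywords:* Painlevé analysis, singular manifold method, Darboux transformation, Lax pair.

## 1. Introduction

Our aim is to find *all* the solutions of the determining equations generated by a truncated Painlevé expansion.

The truncation is due to Weiss, Tabor and Carnevale (WTC) [1]. Conte's lectures [2] interpret it as a Darboux transformation and turn it into an algorithm. One guesses the order of the Lax pair, in practice two or three, and a link between the singular manifold and the wave function. One then solves the determining equations by elimination. The original WTC truncation is judged there to be suitable only at order two, and its equations remain unsolved for three PDEs with a third order Lax pair.

Much is known about *constructing* truncated solutions:

- Ratios of eigenfunctions were used as singular manifolds by Weiss [3] and by Musette and Conte [4].
- Schief [5] wrote a Bäcklund transformation of the Tzitzéica equation as a truncation.
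- Darboux transformations of the Gel'fand–Dickey hierarchies are described in [6, 7].
- Lou [8] integrated sums of residual symmetries of KdV into Gram determinants, and Hao [9] has recently obtained determinant formulas for Sawada–Kotera from nonlocal symmetries.

To our knowledge, the converse, that no other truncated solutions exist, has only been established for individual low order equations by direct elimination.

Theorem 1 proves this converse at all coprime orders. Its proof replaces the nonlinear elimination by a linear problem in the movable constant of the Laurent series. Sections 2–4 provide the ingredients, Section 5 the theorem, and Sections 6–7 the applications.

## 2. Truncations and Lax equations, definitions

All functions are holomorphic in a small polydisc of the variables $(x,t)$, which we shrink around a generic point whenever needed. We write $\partial=\partial_x$.

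Let $\varphi_1,\dots,\varphi_N$ be distinct functions with $\varphi_{j,x}\neq0$, and let $c$ be a parameter (the constant $\varphi_0$ of [2]). Denote by $\mathcal R$ the set of finite sums

$$\psi=\psi^\infty+\sum_{j=1}^N\sum_{i\ge1}r_{ji}\left(\frac{\varphi_{j,x}}{\varphi_j-c}\right)^{i},\tag{1}$$

whose coefficients $\psi^\infty,r_{ji}$ depend only on $(x,t)$. These are the rational functions of $c$ which are finite at $c=\infty$ and have poles only on the *singular manifolds* $\varphi_j=c$.

The set $\mathcal R$ is a differential ring, and $\psi\mapsto\psi^\infty$ respects products and derivatives. Since $\partial$ raises the order of every pole, an element of $\mathcal R$ independent of $x$ is independent of $c$.

**Definition 1.** A *truncated solution* of a PDE is a set of fields in $\mathcal R$ which satisfies the PDE for all $c$.

**Example.** For $N=1$, this requires the coefficient of each power of $\varphi-c$ to vanish. It is the WTC truncation, called the one-family truncation with a second order assumption in [2]. The two-family truncation uses a variable homographic in $c$, whose zero and pole give $N=2$.

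**Definition 2.** A *Lax equation* is the system

$$L_t=[P,L],\qquad L=\partial^n+u_2\partial^{n-2}+\dots+u_n,\qquad P=\partial^k+p_1\partial^{k-1}+\dots+p_k,\tag{2}$$

for the coefficients of $L$ and $P$, with $n,k\ge2$ and $\gcd(n,k)=1$.

**Example.** The Gel'fand–Dickey flows have $P=(L^{k/n})_+$. The orders $(2,3)$ give KdV and the orders $(3,2)$ give Boussinesq. Sawada–Kotera and Kaup–Kupershmidt are reductions of $(3,5)$.

If $(L,P)$ is a truncated solution of (2), then $(L^\infty,P^\infty)$ is a solution independent of $c$. For a differential operator $M$ with formal adjoint $M^*$, the bilinear concomitant is defined by Lagrange's identity

$$g\,M\theta-(M^*g)\,\theta=\partial_x\langle g,\theta\rangle_M .\tag{3}$$

We abbreviate the concomitants of $L^\infty$ and $P^\infty$ as $\langle\,,\rangle_L$ and $\langle\,,\rangle_P$.

**Definition 3.** *Darboux data* of size $d$ for $(L^\infty,P^\infty)$ consist of a row $f$, a column $g$, a constant $d\times d$ matrix $\Lambda$ and a $d\times d$ *Gram matrix* $\Omega$, all independent of $c$, such that

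$$L^\infty f=f\Lambda,\qquad f_t=P^\infty f,\qquad (L^\infty)^*g=\Lambda g,\qquad g_t=-(P^\infty)^*g,\tag{4}$$

$$\Omega_x=gf,\qquad \Omega_t=\langle g,f\rangle_P,\qquad \Omega\Lambda-\Lambda\Omega=\langle g,f\rangle_L .\tag{5}$$

These are data for the vectorial binary Darboux transformation of [6], with the same spectral matrix for $f$ and $g$.

## 3. The Lax pair near a singular manifold

Solve $\varphi_j=c$ as $x=\xi(t,c)$ and put $y=x-\xi$. Elements of $\mathcal R$ expand in $K((y))$, where $K$ is the field of meromorphic functions of $(t,c)$. On such series, $\partial_x=\partial_y$ and $\partial_t=\delta-\xi_t\partial_y$, where $\delta$ differentiates the coefficients at fixed $c$. Through $c=\varphi_j(x,t)$, elements of $K$ are also functions of $(x,t)$.

The *exponent* of a nonzero series is its lowest power of $y$.

**Definition 4.** Let $m\ge0$, and let $\mathcal G$ be a set of $m$ integers greater than $-m$, called *gaps*. A *local space* is a space

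$$V=\Big\{\sum_{s\ge-m}a_sy^s:\ a_\gamma=\sum_{s<\gamma}\beta_{\gamma s}a_s\ \text{ for all }\gamma\in\mathcal G\Big\},\qquad \beta_{\gamma s}\in K .\tag{6}$$

Its *degree* is the integer $d=\sum_{\gamma\in\mathcal G}\gamma+m(m+1)/2$, which satisfies $d\ge m$.

**Lemma 1.** *At each singular manifold of a truncated solution of (2), the operator $L$ is Fuchsian, and its indicial roots $s_1,\dots,s_n$ are integers distinct modulo $n$. There is a local space $V$, stable under $L$ and $\partial_t-P$, which contains every series annihilated by $L$. Its set of exponents is $\Sigma=\bigcup_i\{s_i,s_i+n,s_i+2n,\dots\}$, and its degree $d$ is given by*

$$u_2=-n\,d\,y^{-2}+O(y^{-1}).\tag{7}$$

For commuting operators, the first assertion is classical [10, 11].

*Proof.* **(a) The operators are Fuchsian.** Let $\rho$ be the largest quotient of the pole order of a coefficient $u_i$ or $p_i$ by its index $i$, and suppose $\rho>1$. Give $y^{-a}\partial^b$ the weight $a+\rho b$. The leading symbols of $L$ and $P$ are $y^{-n\rho}A(\zeta y^\rho)$ and $y^{-k\rho}B(\zeta y^\rho)$, where $A,B$ are monic polynomials of degrees $n,k$, not both monomials.

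The part of $[P,L]$ of weight $(n+k-1)\rho+1$ is the Poisson bracket of these symbols, which is proportional to $kA'B-nAB'$. It vanishes, because $L_t$ has weight at most $n\rho+1$. Hence $A^k=B^n$.

By coprimality, $A$ and $B$ are powers of one linear factor. Since $L$ has no term in $\partial^{n-1}$, both are monomials, a contradiction. Thus $\rho\le1$.

**(b) The indicial roots.** Put $Q=P-\partial_t$, which commutes with $L$. Since $k\ge2$, one has for $a\in K$

$$L(ay^s)=a\,\ell(s)y^{s-n}+\cdots,\qquad Q(ay^s)=a\,q(s)y^{s-k}+\cdots,$$

with $\ell,q$ monic of degrees $n,k$. Commutation gives $\ell(s-k)q(s)=q(s-n)\ell(s)$. If $\sigma_j$ are the roots of $q$, this is the identity of formal sums

$$(X^k-1)\sum_iX^{s_i}=(X^n-1)\sum_jX^{\sigma_j}.$$

It holds separately in each class modulo $\mathbb Z$. Evaluation at the $n$-th roots of unity other than $1$ shows that the $s_i$ of one such class are equally distributed modulo $n$. There is therefore only one class, with one root for each residue. As $\sum s_i=n(n-1)/2$, the roots are integers. Put $m=-\min s_i\ge0$.

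**(c) The space $V$.** Let $V$ be the set of series $\psi$ such that the pole orders of $L^i\psi$, $i\ge0$, are bounded. It is a $K$-vector space, stable under $L$ and $Q$, and it contains $\ker L$.

If $\psi$ has an exponent $s\notin\Sigma$, then $L^i\psi$ has exponent $s-in$, so $\psi\notin V$. Consequently $V$ is defined by the conditions $L^i\psi\in y^{-m}K[[y]]$, and it is closed in the $y$-adic topology.

Let $s_*=\max s_i$. The Frobenius recursion gives series $e_i$ of exponent $s_*+in$, with $Le_0=0$ and $Le_i=e_{i-1}$. They belong to $V$. For large $i$ and $0\le b<n$, the series $Q^be_i$ has exponent $s_*+in-bk$, and by coprimality these exponents cover all large integers. Thus $V\supset y^MK[[y]]$ for some $M$.

Repeated application of $L$ now produces every exponent in $\Sigma$. An echelon basis of $V$ gives the form (6), where $\mathcal G$ is the set of integers greater than $-m$ which are not in $\Sigma$.

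**(d) The number of gaps.** Summing $X^s$ over $\Sigma$ in two ways gives

$$\sum_{i=1}^mX^{-i}-\sum_{\gamma\in\mathcal G}X^\gamma=\frac{1}{1-X^n}\sum_{i=1}^n\big(X^{s_i}-X^{i-1}\big).$$

Set $X=\exp\varepsilon$. The order $\varepsilon^0$ shows that there are $m$ gaps, and the order $\varepsilon$ gives $2nd=\sum_i\big(s_i^2-(i-1)^2\big)$. By the coefficient of $s^{n-2}$ in $\ell(s)$, this sum is $-2$ times the coefficient of $y^{-2}$ in $u_2$. ∎

## 4. The admissible functions

Suppose that a local space $V_j$, with data $(m_j,\mathcal G_j,d_j)$, is given at each singular manifold. From now on $d=\sum d_j$.

**Definition 5.** An element of $\mathcal R$ is *admissible* if its Laurent series at the $j$-th manifold belongs to $V_j$ for every $j$.

**Lemma 2.** *There exist a row $h$ of $d$ admissible functions, with $h^\infty=0$ and linearly independent for each $t$, and a column $g(x,t)$, with the following property. For any function $\theta(x,t)$, the admissible functions with $\psi^\infty=\theta$ are exactly*

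$$\psi=\theta-hJ,\qquad J=J(x,t),\qquad J_x=g\,\theta .\tag{8}$$

*Proof.* In (1), only the $r_{ji}$ with $i\le m_j$ can be nonzero. Put $r_{j0}=\theta$, and define the *level* of $\partial^ar_{ji}$ to be $a-i$.

Since $\varphi_{j,x}/(\varphi_j-c)=y^{-1}(1+O(y))$, Taylor's formula turns the conditions (6) into the linear ODEs

$$\sum_{i=0}^{m_j}\frac{\partial^{\gamma+i}r_{ji}}{(\gamma+i)!}+(\text{terms of level}<\gamma)=0,\qquad\gamma\in\mathcal G_j,\tag{9}$$

with $1/a!=0$ for $a<0$. The unknowns attached to the other manifolds occur with at most $\gamma$ derivatives, so they are among the terms of lower level.

The matrices $\Delta_j=\big(1/(\gamma+i)!\big)$, with $\gamma\in\mathcal G_j$ and $1\le i\le m_j$, are invertible. Indeed, multiply row $\gamma$ by $(\gamma+m_j)!$. Column $i$ becomes a monic polynomial in $\gamma$ of degree $m_j-i$, so the determinant is a Vandermonde determinant.

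Choose an integer $\gamma_*\ge0$ at least equal to every gap, and differentiate each equation (9) up to level $\gamma_*$. Since the $\Delta_j$ are invertible, the equations of level $\gamma_*$ form a first order system for the $\sum_{j,i\ge1}(\gamma_*+i)$ derivatives of lower level.

The equations of lower level are $\sum_{j,\gamma}(\gamma_*-\gamma)$ affine constraints, preserved by this system. They are independent, because at each level their leading parts are distinct rows of the $\Delta_j$. Their elimination leaves a first order linear system of size $d$, whose source is a differential expression in $\theta$.

Variation of constants and integration by parts give the general solution

$$r_{ji}=B_{ji}\theta-\rho_{ji}J,\qquad J_x=g\theta .$$

Here the $B_{ji}$ are differential operators, and the rows $\rho_{ji}$ come from a basis of solutions for $\theta=0$. This basis defines $h$.

It remains to show that $B_{ji}=0$. The pseudodifferential operators $R_{ji}=B_{ji}-\rho_{ji}\partial^{-1}g$ and $R_{j0}=1$ satisfy (9) as operator identities. Let $\nu=\max_{j,\,i\ge1}(\operatorname{ord}R_{ji}+i)$, and suppose $\nu>0$.

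The terms in $\partial^{\gamma+\nu}$ of (9) show that, for each $j$, the coefficients of $\partial^{\nu-i}$ in the $R_{ji}$ form a null vector of $\Delta_j$. They all vanish, which contradicts the definition of $\nu$. Hence $\operatorname{ord}R_{ji}\le-i$, and $B_{ji}=0$. ∎

## 5. The general solution of the truncation

**Theorem 1.** *Let $(L,P)$ be any truncated solution of a Lax equation (2), and let $d_j$ be the degrees defined by (7). Then there exist Darboux data of size $d=\sum d_j$ for $(L^\infty,P^\infty)$ such that*

$$L=TL^\infty T^{-1},\qquad\partial_t-P=T(\partial_t-P^\infty)T^{-1},\qquad T=1-f(\Omega-c)^{-1}\partial^{-1}g .\tag{10}$$

*Moreover,*

$$\det(\Omega-c)=\prod_{j=1}^N(\varphi_j-c)^{d_j},\qquad u_2=u_2^\infty+n\,\partial_x^2\log\det(\Omega-c).\tag{11}$$

*Conversely, for any solution of (2) and any Darboux data such that all eigenvalues of $\Omega$ depend on $x$, formula (10) defines a truncated solution.*

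*Proof.* Take the local spaces of Lemma 1. The admissible functions are stable under $L$ and $\partial_t-P$. Since $c\in K$, those which vanish at $c=\infty$ also remain admissible after multiplication by $c$. We apply Lemma 2 to the results of these three operations. This adapts Krichever's uniqueness argument for Baker–Akhiezer functions [12], with $c$ in place of the spectral variable.

*First step: the spectral matrix.* Lemma 2 with $\theta=0$ gives $Lh=h\Lambda(t)$ and $(\partial_t-P)h=h\Gamma(t)$. Replace $(h,g)$ by $(hR,R^{-1}g)$, where $R(t)$ is an invertible solution of $R_t=-\Gamma R$. Then $\Gamma=0$, and (2) implies $h\Lambda_t=0$. Thus

$$Lh=h\Lambda,\qquad h_t=Ph,\qquad\Lambda\text{ constant}.\tag{12}$$

*Second step: the Gram matrix.* Put $f=-(ch)^\infty$. Lemma 2, applied to each component of $-ch$, gives

$$-ch=f-h\Omega,\qquad\Omega_x=gf .$$

Hence $h=f(\Omega-c)^{-1}$. The terms in $1/c$ of (12) are the two equations (4) for $f$.

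*Third step: the adjoint equations.* Let $\theta$ be arbitrary and $\psi=\theta-hJ$ be admissible. By Lemma 2,

$$L\psi=L^\infty\theta-h\tilde J,\qquad\tilde J_x=gL^\infty\theta .$$

Put $I=\tilde J-\Lambda J$. By (12) and the Leibniz rule, $hI$ is a differential expression in $\theta$. So is $I_x$, and by induction so is $(\partial^ah)I$ for every $a$.

The components of $h$ are independent, so $d$ of the rows $\partial^ah$, taken at suitable values of $c$, form an invertible matrix. Therefore $I=B\theta$ for a column $B$ of differential operators, and $\partial\circ B=gL^\infty-\Lambda g$. Comparison with (3) gives $(L^\infty)^*g=\Lambda g$ and $B=\langle g,\cdot\rangle_L$.

Next write $(\partial_t-P)\psi=(\partial_t-P^\infty)\theta-h\hat J$ and put $I=J_t-\hat J$. The derivative $\theta_t$ cancels in $hI$, and $I_x=(g_t+gP^\infty)\theta$. The same argument gives $g_t=-(P^\infty)^*g$ and $I=\langle g,\theta\rangle_P$. We have obtained

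$$\begin{aligned}L(\theta-hJ)&=L^\infty\theta-h\big(\Lambda J+\langle g,\theta\rangle_L\big),\\ (\partial_t-P)(\theta-hJ)&=(\partial_t-P^\infty)\theta-h\big(J_t-\langle g,\theta\rangle_P\big).\end{aligned}\tag{13}$$

These identities give the differential parts of $LT=TL^\infty$ and $(\partial_t-P)T=T(\partial_t-P^\infty)$. The parts of negative order agree by (4) and (12). This proves (10).

Finally, take $(\theta,J)=(f,\Omega)$ in (13). The left sides are $(f-h\Omega)\Lambda$ and $0$, which yields the last two relations (5).

*Fourth step: the singular manifolds.* One has $T=1-hg\,\partial^{-1}+\cdots$, and

$$hg=\operatorname{tr}\big((\Omega-c)^{-1}\Omega_x\big)=\partial_x\log\det(\Omega-c).$$

The coefficient of $\partial^{n-2}$ in $LT=TL^\infty$ is the second formula (11). By (7), the determinant vanishes to order $d_j$ on $\varphi_j=c$. Its degree in $c$ is $\sum d_j$, so it has no other zero.

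*Fifth step: the converse.* This is the known direction [6], and we include the short computation. Put $h=f(\Omega-c)^{-1}$ and $h^*=(\Omega-c)^{-1}g$. From $\Omega_x=gf$ one finds

$$T^{-1}=1+f\partial^{-1}h^*,\qquad\partial^{-1}g\,T^{-1}=(\Omega-c)\partial^{-1}h^* .$$

For any differential operator $M$, identity (3) then gives

$$(TMT^{-1})_-=\big(Mf-h\langle g,f\rangle_M\big)\partial^{-1}h^*-h\,\partial^{-1}(M^*g)\,T^{-1}.$$

By (4), the negative parts of $TL^\infty T^{-1}$ and $TP^\infty T^{-1}+T_tT^{-1}$ are therefore

$$h\big(\Omega\Lambda-\Lambda\Omega-\langle g,f\rangle_L\big)\partial^{-1}h^*\quad\text{and}\quad h\big(\Omega_t-\langle g,f\rangle_P\big)\partial^{-1}h^* .$$

Both vanish by (5). The coefficients belong to the ring $\mathcal R$ built on the eigenvalues of $\Omega$. If $P^\infty=((L^\infty)^{k/n})_+$, then $P=(L^{k/n})_+$, so each Gel'fand–Dickey flow is preserved. ∎

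*Remarks.*

1. The logarithmic form (11), which is the starting assumption of the algorithm of [2], is here a conclusion. No genericity is required of the solution, and secondary families are included.

2. Coprimality cannot be dropped: $L=P=\partial^2+(x-c)^{-2}$ satisfies $L_t=[P,L]$ but not (11). Neither can the condition $\varphi_{j,x}\ne0$, as shown by the solution of KdV proportional to $x/(t-c)$.

3. The proof extends to the $2+1$-dimensional equations $[\partial_z-L,\partial_t-P]=0$, such as KP. In Lemma 1 one replaces $L$ by $L-\partial_z$, and $V$ remains a $K$-vector space by the Leibniz rule. In the first step, both commuting operators can be made to annihilate $h$. The three relations containing $\Lambda$ become $f_z=L^\infty f$, $g_z=-(L^\infty)^*g$ and $\Omega_z=\langle g,f\rangle_L$.

## 6. The general solution applied to one-family PDEs

Throughout this section $N=1$ unless otherwise stated, and $\psi=\psi_1-c\psi_2$.

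### 6.1 Equations with a Lax pair of arbitrary order

The simplest family is $u_2\sim-n\,y^{-2}$, that is, $d=1$. Write $D_\psi=\partial-\psi_x/\psi$.

**Corollary.** *For every Lax equation (2), the general solution of the WTC truncation of this family is*

$$\varphi=\frac{\psi_1}{\psi_2},\qquad L=D_\psi\hat LD_\psi^{-1},\qquad\partial_t-P=D_\psi(\partial_t-\hat P)D_\psi^{-1}.$$

*Here $(\hat L,\hat P)$ is any solution independent of $c$, $\lambda$ is any constant, and $\psi_1,\psi_2$ are independent solutions of $\hat L\psi=\lambda\psi$, $\psi_t=\hat P\psi$.*

*Proof.* Theorem 1 gives scalar data $\Omega=\varphi$, $\Lambda=\lambda$, with $\langle g,f\rangle_L=0$. Put $\psi_1=\varphi/g$, $\psi_2=1/g$ and $D=D_{\psi_2}=g^{-1}\partial g$. Then $TD=D_\psi$.

Define $\hat L=D^{-1}L^\infty D$ and $\partial_t-\hat P=D^{-1}(\partial_t-P^\infty)D$. By (3) and (4),

$$\hat L-\lambda=g^{-1}\langle g,D\,\cdot\rangle_L,\qquad\partial_t-\hat P=g^{-1}\big(\partial_t\circ g-\langle g,D\,\cdot\rangle_P\big).$$

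These are differential operators. Since $D\psi_2=0$ and $D\psi_1=f$, they annihilate $\psi_1$ and $\psi_2$. The converse is the classical Darboux transformation. ∎

Thus the WTC truncation contains the Darboux transformation, with its spectral parameter, at every order $n$. The restriction to $n=2$ in [2, §8.2] is not intrinsic.

The link between $\varphi$ and the eigenfunction need not be guessed. Let $\ell_1$ be the coefficient of $y^{-n}$ in $Ly^{-1}$. The same coefficient in $Lh=\lambda h$, with $h=f/(\varphi-c)$, gives

$$\frac{f_x}{f}=\frac{\varphi_{xx}}{2\varphi_x}-\frac{\ell_1}{\ell(0)},\qquad g=\frac{\varphi_x}{f},\qquad\lambda=\frac{L^\infty f}{f}.\tag{14}$$

Here $\ell(0)\neq0$ because $0$ is the gap.

### 6.2 The Sawada–Kotera equation

The equation

$$\mathrm{SK}(u)\equiv u_t+(u_{xxxx}+30uu_{xx}+60u^3)_x=0$$

has the Lax pair [13]

$$L=\partial^3+6u\partial,\qquad P=9\partial^5+90u\partial^3+90u_x\partial^2+(60u_{xx}+180u^2)\partial,$$

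with $L_t-[P,L]=6\,\mathrm{SK}(u)\,\partial$. A rescaling of $t$ makes $P$ monic. For a field $U$, the linear system reads

$$\psi_{xxx}+6U\psi_x=\lambda\psi,\qquad\psi_t=(9\lambda-18U_x)\psi_{xx}+(6U_{xx}-36U^2)\psi_x+36\lambda U\psi .\tag{15}$$

**Theorem 2.** *The field $u=u^\infty+\partial_x^2\log(\varphi-c)$ solves SK for all $c$ if and only if*

$$u=U+\partial_x^2\log(\psi_1-c\psi_2),\qquad\varphi=\psi_1/\psi_2,$$

*where $U$ solves SK and $\psi_1,\psi_2$ are independent solutions of (15) with the same constant $\lambda$.*

*Proof.* We first check the known involution

$$(U,\lambda,\psi)\mapsto(U+\partial_x^2\log\psi,\,-\lambda,\,1/\psi)$$

of (15). Put $Y=\psi_x/\psi$ and $\sigma=2U+Y_x$. The involution fixes $\sigma$ and changes the signs of $Y$ and $\lambda$. The first equation (15) is

$$\mathcal N\equiv Y_{xx}+3\sigma Y+Y^3-\lambda=0,\tag{16}$$

which is odd. The even part of the expression for $\psi_t/\psi$ is

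$$9Y_xY_{xx}-3YY_{xxx}-9\sigma_xY^2+18\sigma YY_x-9\lambda Y_x=9Y_x\mathcal N-3Y\mathcal N_x=0 .$$

Hence both equations are preserved.

For a truncated solution, $\ell(s)=s(s+1)(s-4)$, so $m=1$, $\mathcal G=\{1\}$ and $d=2$. Multiply $h$ by a constant eigenvector of $\Lambda$, with eigenvalue $-\lambda$. By (12), the result $\eta=r(x,t)/(\varphi-c)$ is a nonzero solution of (15) for $(u,-\lambda)$.

The involution produces the field $U=u+\partial_x^2\log\eta=u^\infty+\partial_x^2\log r$, which is independent of $c$, and the solution $1/\eta=(\varphi-c)/r$. We take $\psi_1=\varphi/r$ and $\psi_2=1/r$.

Compatibility of (15) gives $\mathrm{SK}(U)\psi_x=0$, so $U$ is a solution. The same involution and compatibility condition prove the converse. ∎

The potential form used in [2] has the same truncated solutions. Indeed, when $u$ solves SK, the left side of the potential equation is independent of $x$, hence of $c$, and it is removed by adding a function of $t$ to the potential.

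Now let $S$ be the Schwarzian derivative of $\varphi$, and put

$$C=-\varphi_t/\varphi_x,\qquad G=S_{xx}+4S^2-C .$$

It is suggested in [2, §7.2] that Weiss's solution $G=0$ is the general one when $S_x\neq0$. This is false.

**Example.** Take $U=0$, $\lambda=0$, $\psi_1=x^2+1$ and $\psi_2=x$. Then

$$\varphi=x+\frac1x,\qquad C=0,\qquad S=-\frac{6}{(x^2-1)^2},\qquad G=-\frac{120}{(x^2-1)^3}.$$

One can identify exactly which solutions have $G=0$. Let $u_0=u^\infty+\frac12\partial_x^2\log\varphi_x$ be the field denoted $V_x$ in [2], and put $\vartheta=u_0-S/3$. The determining equations $E_4,E_5$ of [2] become

$$G+30(\vartheta_{xx}+2S\vartheta+6\vartheta^2)=0,\qquad G_x+30S_x\vartheta=0 .$$

For $S_x\ne0$, therefore, $G=0$ is equivalent to $\vartheta=0$.

Put $\omega=\psi_{1,x}\psi_2-\psi_1\psi_{2,x}$ and $\mu=(\psi_{1,xx}\psi_{2,x}-\psi_{1,x}\psi_{2,xx})/\omega$. From (15),

$$6U=\mu-\frac{\omega_{xx}}{\omega},\qquad u_0=U+\tfrac12(\log\omega)_{xx},\qquad S=2\mu+(\log\omega)_{xx}-\tfrac12(\log\omega)_x^2,$$

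whence $\vartheta=-\mu/2$. Thus $G=0$ holds exactly when a nonzero combination of $\psi_1,\psi_2$ is independent of $x$. This forces $\lambda=0$.

### 6.3 The Kaup–Kupershmidt equation

Here $L=\partial^3+6u\partial+3u_x=-L^*$. The family considered in [2] is $u=u^\infty+\frac12\partial_x^2\log(\varphi-c)$, so $d=1$.

Since $u$ has no residue, $\ell_1=0$, and (14) gives $f_x/f=g_x/g$. But $L^\infty f=\lambda f$ and $L^\infty g=-\lambda g$, so $\lambda=0$. The known failure of the WTC truncation for this equation therefore comes from the skew-adjointness of $L$.

Two manifolds restore the spectral parameter. The Darboux transformation of Levi and Ragnisco [14], in the form given in [2], is

$$u=U+\tfrac12\partial_x^2\log\tau,\qquad\tau=\psi\psi_{xx}-\tfrac12\psi_x^2+3U\psi^2,\qquad\tau_x=\lambda\psi^2 .$$

With $\psi=\psi_1-c\psi_2$ and $\lambda\neq0$, the function $\tau$ is quadratic in $c$. At a generic point $\psi$ and $\psi_x$ have no common root in $c$, so neither have $\tau$ and $\tau_x$. The two roots of $\tau$ are therefore distinct and depend on $x$, and $u$ is a truncated solution with $N=2$.

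### 6.4 The Hirota–Satsuma equation

The potential equation

$$w_{xxt}+6w_xw_t+F(t)=0\tag{17}$$

is not of the form (2), but Lemma 2 still applies. We write its Lax pair as

$$\psi_{xxx}+6W_x\psi_x=\lambda\psi,\qquad\psi_{xt}+2W_t\psi=0 .\tag{18}$$

**Theorem 3.** *Let $\varphi_t\ne0$. The field $w=w^\infty+\partial_x\log(\varphi-c)$ solves (17) for all $c$ if and only if*

$$w=W+\partial_x\log(\psi_1-c\psi_2),\qquad\varphi=\psi_1/\psi_2,$$

*where $W$ solves (17) and $\psi_1,\psi_2$ solve (18) with the same constant $\lambda$.*

If $\varphi_t\equiv0$, the double pole in (17) forces $w_t=F=0$, and $\varphi(x)$ is arbitrary.

*Proof.* **(a) Two identities.** For any $W$, the second equation (18) implies

$$(\psi_{xxx}+6W_x\psi_x)_t=-2W_t\psi_{xx}+2W_{xt}\psi_x-2(W_{xxt}+6W_xW_t)\psi .\tag{19}$$

Put $Y=\psi_x/\psi$, $Z=\psi_t/\psi$ and $w=W+Y$. The system (18) is (16) with $\sigma=(w+W)_x$, together with $(w+W)_t+YZ=0$. It is therefore invariant under $(W,\lambda,\psi)\mapsto(w,-\lambda,1/\psi)$. On its solutions, (19) reads

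$$-(W_{xxt}+6W_xW_t)=\tfrac12\lambda Z+W_t(Y_x+Y^2)-W_{xt}Y .\tag{20}$$

Under the involution, the right side changes by $YZY_x+Y_tY^2-(YZ)_xY=0$. Hence $W$ solves (17) if and only if $w$ does. This proves sufficiency.

**(b) The local space.** For a truncated solution, put $\kappa=\xi_t\ne0$ and

$$b=w_x=-y^{-2}+b_0+b_1y+\cdots,\qquad e=w_t=\kappa y^{-2}+e_0+e_1y+\cdots .$$

The orders $y^{-2},y^{-1},y$ of (17), and the order $y^0$ of $e_x=b_t$, give

$$e_0=\kappa b_0,\qquad e_1=\kappa b_1,\qquad b_3=-2b_0b_1,\qquad\delta b_0=2\kappa b_1 .\tag{21}$$

Let $V$ be the local space with $m=1$ defined by $a_1=-b_0a_{-1}$, so that $d=2$. Put $L=\partial^3+6b\,\partial$ and $M=\partial_x\partial_t+2e$. One computes

$$L(y^{-1}-b_0y)=-6\big[b_1y^{-1}+b_2+b_0^2+(b_3+b_0b_1)y\big]+O(y^2),$$

$$L1=0,\qquad Ly^2=-12(y^{-1}-b_0y)+O(y^2),\qquad Ly^3=-12+O(y^2),$$

and $Ly^s=O(y^2)$ for $s\ge4$. By (21), $LV\subset V$. Also by (21), every series in $V$ satisfies

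$$M\sum a_sy^s=(2\kappa a_0-\delta a_{-1})(y^{-2}+b_0)+O(y),$$

so $MV\subset\partial V$.

**(c) The eigenfunction.** Take the row $h$ of Lemma 2. The components of $Mh$ have at most a double pole without residue, and they vanish at $c=\infty$. Hence $Mh=\tilde h_x$, with $\tilde h=\tilde r(x,t)/(\varphi-c)$.

Since $MV\subset\partial V$ and $1\in V$, the row $\tilde h$ is admissible, so $\tilde h=h\Gamma(t)$. For a matrix $R(t)$ one has $M(hR)=h_x(\Gamma R+R_t)$. We may therefore normalize $h$ so that $Mh=0$.

Next, $Lh=h\Lambda(t)$. The $x$-derivative of (19), written for $w$, gives $M(Lh)=0$, that is, $h_x\Lambda_t=0$. Thus $h\Lambda_t$ is independent of $x$ and vanishes at $c=\infty$. It is zero, and $\Lambda$ is constant.

An eigenvector of $\Lambda$ gives a solution $\eta=r/(\varphi-c)$ of (18) for $(w,-\lambda)$. The involution of (a) yields $W=w^\infty+\partial_x\log r$, $\psi_1=\varphi/r$ and $\psi_2=1/r$. ∎

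### 6.5 The Tzitzéica equation

With $e=\frac\alpha2\exp u$, the equation $u_{xt}+\alpha\exp u+a_2\exp(-2u)=0$ becomes

$$\mathcal T(e)\equiv ee_{xt}-e_xe_t+2e^3=-A,\qquad A=a_2\alpha^2/4\neq0 .\tag{22}$$

For a solution $E$ and a constant $\lambda\ne0$, Tzitzéica's linear system is

$$\psi_{xt}+2E\psi=0,\qquad E\psi_{xx}-E_x\psi_x+\frac\lambda2\psi_t=0,\qquad E\psi_{tt}-E_t\psi_t+\frac{2A}{\lambda}\psi_x=0 .\tag{23}$$

**Theorem 4.** *Let $\varphi_t\neq0$. The field $e=e^\infty+\partial_x\partial_t\log(\varphi-c)$ solves (22) for all $c$ if and only if*

$$e=E+\partial_x\partial_t\log(\psi_1-c\psi_2),\qquad\varphi=\psi_1/\psi_2,$$

*where $E$ solves (22) and $\psi_1,\psi_2$ solve (23) with the same constant $\lambda\ne0$.*

*Proof.* Sufficiency is Tzitzéica's theorem [15]: if $\psi$ solves (23), then $E+\partial_x\partial_t\log\psi$ solves (22).

For necessity we use the known correspondence with (17), recalled in [2]. Put $b=-e_{xx}/(6e)$. The $x$-derivative of (22) is $b_t=e_x$. Combined with (22), it gives

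$$-6Ab=e_x(e_{xxt}+6ee_x)-e_{xx}(e_{xt}+2e^2),$$

so $b\in\mathcal R$.

The element $b-b^\infty-\partial_x^2\log(\varphi-c)$ of $\mathcal R$ is independent of $t$ and vanishes at $c=\infty$. Since $\varphi_t\ne0$, it is zero. Hence $b=w_x$ and $e=w_t$, where $w=w^\infty+\partial_x\log(\varphi-c)$ solves (17) with $F=0$.

Theorem 3 provides $W,\lambda,\psi_1,\psi_2$. With $E=W_t$, equations (18) and (20) give the first two equations (23). Differentiating the second in $t$ and eliminating $\psi_{xx}$, one obtains

$$\mathcal T(E)=\frac{\lambda}{2Y}\big[E(Z_t+Z^2)-E_tZ\big].\tag{24}$$

The same formula holds for $(e,-\lambda,1/\psi)$. The factor $\lambda/Y$ is invariant under the involution. So is the bracket, by the computation following (20) with $x$ and $t$ exchanged.

Thus $\mathcal T(E)=\mathcal T(e)=-A$. In particular $\lambda\ne0$, and (24) is the third equation (23). ∎

## 7. The general solution applied to a two-family PDE

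The modified Boussinesq system

$$u_t=\big(v-\tfrac32a^2u^2\big)_x,\qquad v_t=-3a^2\big(u_{xx}-uv+a^2u^3\big)_x$$

is proposed in [2, §9.2] as a test for two families with a third order Lax pair. Put $Y=au/2$ and $Z=-(v-\frac32a^2u^2)/6$, and take $-3at$ as the new time. The system becomes

$$Y_t=Z_x,\qquad Z_t=-\tfrac13Y_{xxx}-2Y_xZ+2Y^2Y_x .\tag{25}$$

With $2U=Z-Y_x-Y^2$, define

$$L=(\partial^2+Y\partial+2Y_x+Y^2+3U)(\partial-Y),\qquad P=\partial^2+2U .$$

The function $\psi$ defined by $\mathrm d\log\psi=Y\mathrm dx+Z\mathrm dt$ satisfies $L\psi=0$ and $\psi_t=P\psi$. The operator $L_t-[P,L]$ has order at most one and annihilates $\psi$. The vanishing of its leading coefficient is the second equation (25), which is therefore equivalent to (2).

Consider a truncated solution with one manifold of each family,

$$Y=Y^\infty+\partial_x\log\frac{\varphi_2-c}{\varphi_1-c},\qquad Z\in\mathcal R .$$

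From $Y_t=Z_x$ we may take $\psi=\theta\,(\varphi_2-c)/(\varphi_1-c)$, with $\theta$ independent of $c$.

Formula (7) gives $d_1=1$ and $d_2=0$. Theorem 1 therefore provides scalar Darboux data $(f,g,\lambda,\varphi_1)$. Since $L\psi=0$, the function $\psi$ is admissible, and (8) and (13) give

$$\varphi_2=\varphi_1-\frac{fJ}{\theta},\qquad J_x=g\theta,\qquad J_t=\langle g,\theta\rangle_P,\qquad\lambda J+\langle g,\theta\rangle_L=0 .\tag{26}$$

Conversely, take any solution of (25), its function $\theta$, and scalar Darboux data. If $J$ satisfies (26), then (13) shows that $\psi=\theta-hJ$ defines a solution of (25).

Thus (26) is the general solution of this truncation. For every $\lambda\neq0$, its last equation gives the second manifold without a quadrature.

## 8. Conclusion, open problems

For scalar Lax equations of coprime orders, the truncated solutions are exactly the Darboux families (10). The table summarizes the cases made explicit above.

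| PDE | Lax order | Manifolds | Degree $d$ | Spectral parameter |
|---|---|---|---|---|
| Gel'fand–Dickey, $u_2\sim-ny^{-2}$ | any $n$ | 1 | 1 | arbitrary |
| Sawada–Kotera | 3 | 1 | 2 | arbitrary |
| Kaup–Kupershmidt | 3 | 1 | 1 | zero |
| Hirota–Satsuma | 3 | 1 | 2 | arbitrary |
| Tzitzéica | 3 | 1 | 2 | arbitrary, nonzero |
| Modified Boussinesq | 3 | 2 | 1 | arbitrary |

Our proofs use the existence of a Lax pair. They do not show that a successful truncation implies integrability, and they say nothing about nonintegrable equations.

The extension to matrix Lax pairs, including the AKNS system, also remains open here. It requires vector versions of the local space of Lemma 1 and of the Vandermonde argument of Lemma 2.
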